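\documentclass[aps,prd,reprint,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{bm,amssymb,amsmath}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{\boldmath Mixed QCD-electroweak effects in $W$, $Z$ and $\gamma$ production at large transverse momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electroweak Sudakov corrections to gauge-boson spectra are usually combined with QCD predictions by multiplying the two. We determine the first correction to this rule, of order $\alpha\alpha_s$, at leading power for large transverse momentum and including the terms without a logarithm. To this end we express the mixed two-loop amplitudes for $W$, $Z$ and $\gamma$ plus jet, with closed quark loops included, through published analytic results. The term which is non-abelian in both gauge groups does not follow from QCD by a replacement of color factors. We show that it is fixed once a single subleading-color coefficient of $\mathcal N=1$ super-Yang-Mills theory is added. This gives the complete $\mathcal O(\alpha\alpha_s)$ correction near the partonic threshold, with its dependence on the scattering angle.
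\end{abstract}

\maketitle

In Ref.~\cite{BG1}, Becher and Garcia i Tormo used Soft Collinear Effective Theory to resum the electroweak logarithms $L=\ln(p_T^2/M_Z^2)$ in the production of a boson $V=W,Z,\gamma$ near the partonic threshold. In an addendum \cite{BG2} they condensed their results into a fit, in the transverse momentum $p_T$ and the collider energy $\sqrt s$, of the quantity
\begin{equation}
\Delta\sigma^{ew}=\frac{\sigma_{ew}-\sigma}{\sigma}\,,
\end{equation}
where $\sigma$ is the QCD cross section and $\sigma_{ew}$ also contains the electroweak effects. They recommend multiplying a QCD prediction of any order by $1+\Delta\sigma^{ew}$. Their calculation contains the mixed terms which come from the running of the couplings, but not the two-loop terms of order $\alpha\alpha_sL$ and $\alpha\alpha_s$. These terms violate the multiplicative rule already at the partonic level, and our purpose is to determine them.

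The purely electroweak corrections are known exactly at one loop and to next-to-leading logarithmic accuracy at two loops \cite{KKPS,LM}. The precision predictions of Ref.~\cite{Lindert} combine them multiplicatively with QCD and treat the non-factorizing remainder as an uncertainty. The logarithm in this remainder follows from known anomalous dimensions \cite{CFKM,Kilgore}. In particular, Kilgore \cite{Kilgore} computed two-loop fermion-boson amplitudes for a product gauge group in order to extract their infrared poles, but we are not aware of published finite parts. For $Z$ plus jet, master integrals were expanded at large $p_T$ in Ref.~\cite{FKW}, and Bargie{\l}a, Caola, Chawdhry and Liu \cite{BCCL} evaluated the mixed amplitude numerically, with the boson masses kept and closed fermion loops omitted. We know of no corresponding result for $W$ bosons or photons. Here we obtain the amplitudes for all three bosons analytically, closed loops included, at leading power in $M^2/p_T^2$, where $M$ is any of the electroweak masses. We first state the result, then derive its hard and low-scale parts, and finally discuss its consequences and limitations.

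We write $a_k=\alpha_k/(4\pi)$, with $k=s,2,1,e$ for the strong, $SU(2)$, hypercharge and electromagnetic couplings. The number of colors is $N$, and $\tr(T^aT^b)=T_F\delta^{ab}$ with $T_F=1/2$. The external quarks belong to the first two generations and have charge $e_q=t^3+Y$. With all particles outgoing, the Born amplitude is non-zero at leading power only for the helicities $(1^-,2^+,3^-,4^+)$, where $1,2$ are the fermions and $3,4$ the bosons. Either boson can be the gluon. The squared amplitude is proportional to $|s_{13}/s_{14}|$, with $s_{ij}=(p_i+p_j)^2$. For $q\bar q\to gV$ one has $s_{12}=\hat s$ and $\{s_{13},s_{14}\}=\{\hat t,\hat u\}$. For $qg\to qV$, with $\hat t=(p_q-p_V)^2$, one has $s_{12}=\hat u$ and $\{s_{13},s_{14}\}=\{\hat s,\hat t\}$.

Our input consists of massless amplitudes with these helicities. We remove their ultraviolet and infrared poles by minimal subtraction at a scale $\mu$ \cite{BN}, strip off the overall couplings and divide by the two-photon tree amplitude. Without closed quark loops, the QCD amplitudes for a quark pair and two bosons \cite{AGT,GT,BDDq,photons} then define functions $f_i$, $h_i$ and $G_i$ through
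\begin{align}
\mathcal C_{\gamma\gamma}&=1+a_sC_Ff_1+a_s^2G_{\gamma\gamma}\,, &
G_{\gamma\gamma}&=C_F^2h_1+C_FNh_5\,,\nonumber\\
\mathcal C_{g\gamma}&=T^a\left[1+a_s(C_Ff_1+Nf_2)+a_s^2G_{g\gamma}\right], &
G_{g\gamma}&=G_{\gamma\gamma}+C_FNh_2+N^2h_4\,,\label{eq:input}\\
\mathcal C_{gg}\big|_{a_s^2}&=G_1\,T^aT^b+G_2\,T^bT^a+G_\delta\,\delta^{ab}\,.\nonumber
\end{align}
Two more functions are needed. The first is the finite light-by-light term $\ell$, the coefficient of $a_s^2T_FC_F\sum_fe_f^2/e_q^2$ in the two-photon amplitude. For the second, consider the gluino-gluon amplitude of $\mathcal N=1$ super-Yang-Mills (SYM) theory \cite{BDDq}. Take the coefficient of the single color trace with ordering $(1,3,2,4)$, divide it by its tree value, and call its $a_s^2N^0$ term $g_0$. By the supersymmetry identities verified in Ref.~\cite{BDDq}, $g_0$ can equally be taken from the four-gluon amplitude with helicities $(--++)$ of Ref.~\cite{BDDg}. All these functions are known in terms of polylogarithms. The conversion from the published finite remainders to minimal subtraction is described in Ref.~\cite{BFPZ}. From this input, evaluated at $\mu=p_T$, we form
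\begin{equation}\label{eq:h3}
h_3=\frac{G_1+G_2-2NG_\delta-2G_{g\gamma}+G_{\gamma\gamma}}{N^2}+\frac{g_0}{2}-\frac{\ell}{4}\,,
\end{equation}
which will turn out to be independent of $N$, and the three functions of the scattering angle
\begin{equation}\label{eq:phi}
\varphi_1=2h_1-f_1^2\,,\qquad \varphi_2=h_2-f_1f_2\,,\qquad \varphi_3=h_3-f_2^2\,.
\end{equation}

The electroweak charges of a quark enter through
\begin{equation}
\rho_\gamma=a_ee_q^2\,,\quad
\rho_Z=\frac{a_2}{c_W^2}(t^3-s_W^2e_q)^2\,,\quad
\rho_W=\frac{a_2}{2}\delta_L\,,\quad
c=\rho_\gamma+\rho_Z+\rho_W=\frac34a_2\delta_L+a_1Y^2\,,
\end{equation}
where $\delta_L$ is 1 for left-handed and 0 for right-handed quarks, and $s_W$, $c_W$ are the sine and cosine of the weak mixing angle. The produced boson enters through the fraction $w$ of the Born amplitude which is due to the $SU(2)$ field,
\begin{equation}
w_W=1\,,\qquad w_Z=\frac{c_W^2t^3}{t^3-s_W^2e_q}\,,\qquad w_\gamma=\frac{t^3}{e_q}\,,
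\end{equation}
and we set $c_V=2wa_2$.

Near threshold, the Laplace transform of the partonic cross section with respect to the squared recoil mass is a product of hard, jet and soft functions \cite{BG1}. We denote the Laplace variable by $1/(e^{\gamma_E}Q_J^2)$. For each channel and each Born helicity configuration we write
\begin{equation}\label{eq:main}
\tilde\sigma_{ew}=\tilde\sigma^B\,K_s\,K_{ew}\,(1+\delta)\,,\qquad
\delta=\delta_H+\delta_q+\delta_{++}+\delta_J\,,
\end{equation}
where $K_s$ and $K_{ew}$ are the complete pure QCD and pure electroweak correction factors. The Born term $\tilde\sigma^B$ is written with the five-flavor strong coupling and with effective couplings of $V$, which absorb its quark-loop self-energies as explained below. Our result is that, at order $\alpha\alpha_s$,
\begin{align}
\delta_H&=2a_s\,\mathrm{Re}\left\{C_Fc\,\varphi_1+(Nc+C_Fc_V)\,\varphi_2+Nc_V\,\varphi_3
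+\left[\frac34wa_2+\frac{11}{12}(1-w)a_1\right]\ell\right\},\label{eq:dH}\\
\delta_q&=a_sC_F\sum_{j=1,2}\Bigg\{\sum_{X=W,Z}\rho_X^{(j)}\left[\gamma_m\ln\frac{p_T^2}{M_X^2}+d\right]
+\rho_\gamma^{(j)}\gamma_m\ln\frac{p_T^2}{\mu^2}\Bigg\},\label{eq:dq}\\
\delta_{++}&=-2a_s\left\{C_F(c_V-c)+(N-C_F)c+\big[C_Fc+(N-C_F)(c_V-c)\big]\frac{2s_{13}s_{14}}{s_{13}^2+s_{14}^2}\right\},\label{eq:dpp}\\
\delta_J&=\begin{cases}
a_sC_F\rho_\gamma\left[-\gamma_m\ln\dfrac{Q_J^2}{\mu^2}+\dfrac94-\dfrac{41\pi^2}{6}-12\zeta_3+\dfrac{41\pi^4}{45}\right]&\text{(quark jet)},\\[3mm]
a_sa_eT_F\sum_fe_f^2\left[4\ln\dfrac{Q_J^2}{\mu^2}-\dfrac{55}{3}+16\zeta_3\right]&\text{(gluon jet)}.
\end{cases}\label{eq:dJ}
\end{align}
Here $j$ labels the two quark legs, $f$ runs over the five light flavors, and
\begin{equation}\label{eq:const}
\gamma_m=3-4\pi^2+48\zeta_3\approx21.22\,,\qquad
d=-\frac74-3\pi^2-24\zeta_3+\frac{29\pi^4}{45}\approx2.57\,.
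\end{equation}
The first three terms are virtual corrections and do not rely on the threshold limit. The non-factorizing part of the two-loop amplitude itself, relative to the Born amplitude, is $(\delta_H+\delta_q)/2$ with the symbol Re omitted.

To derive these equations we use the factorization of electroweak amplitudes at high energy, in the form given by Chiu, Fuhrer, Kelley and Manohar \cite{CFKM} and used in Ref.~\cite{BG1}. At leading power it states that
\begin{equation}\label{eq:fact}
\mathcal M_V=\sum_{i=W,B}D_{i\to V}(\mu)\,\mathcal M_i^{\rm hard}(\mu)\,.
\end{equation}
The hard amplitude $\mathcal M_i^{\rm hard}$ is the minimally subtracted amplitude of the massless, unbroken theory for the $SU(2)$ or the hypercharge field. The factor $D_{i\to V}$ contains all masses. It is the product of a matrix element of soft Wilson lines and one process-independent collinear factor for each leg.

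We begin with the hard diagrams without closed matter loops. An anticommuting $\gamma_5$ can be moved to the end of the open quark line, so their kinematic parts are those of QCD and only the group factors differ. Consider therefore a fermion in an irreducible representation of any product of simple and abelian groups. We absorb a factor $\sqrt{a_k}$ into the generators and structure constants of the $k$-th group. With the fermion and adjoint Casimirs $C_k$ and $A_k$ we define $C=\sum_ka_kC_k$ and $C'=\sum_ka_k^2C_kA_k$. The bosons $3$ and $4$ carry group indices $a$ and $b$, and $C_a$, $C_b$ are the values of $a_kA_k$ for the groups to which they belong. In terms of the adjoint generators $(F^c)_{ab}=-if^{cab}$, let
\begin{equation}
S=\tfrac12\{T^a,T^b\}\,,\qquad
P=\tfrac12\{F^c,F^d\}_{ab}\,T^cT^d\,,\qquad
R=\mathrm{Tr}(F^aF^cF^bF^d)\,T^cT^d\,.
\end{equation}
We claim that, through two loops,
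\begin{align}
\mathcal C={}&S\left[1+Cf_1+(C_a+C_b)f_2+C^2h_1+C(C_a+C_b)h_2+C_aC_b\,h_3+(C_a^2+C_b^2)h_4+C'h_5\right]\nonumber\\
&+P\left[f_P+Ch_6+C_ah_7\right]+R\,h_R+\dots\,,\label{eq:general}
\end{align}
with coefficient functions which do not depend on the group or the representation. The omitted structures vanish if $a$ and $b$ belong to different groups, and are otherwise antisymmetric in these indices. For the moment Eq.~(\ref{eq:general}) defines $h_3$, and we will then prove Eq.~(\ref{eq:h3}).

The proof of the claim uses the standard symmetrization of color graphs, see e.g.\ Ref.~\cite{BarNatan}. After the four-boson vertices are split into products of structure constants, each group factor is a cubic graph attached to the fermion line. If the line is removed, the graph falls into connected clusters, each of which lies within a single group. Interchanging two neighboring attachments produces a commutator, i.e.\ a graph of the same order with one attachment fewer. By induction on the number of attachments, every group factor is a combination, with universal coefficients, of products of clusters which are each symmetrized in their attachments.

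A cluster with $e$ external bosons, $n$ attachments and $l$ internal loops has $n+e-2+2l$ cubic vertices. It therefore contributes $n+l-1$ to the loop order, and we only need $n+l\le3$. We go through the clusters by their number of legs, $n+e$.
\begin{itemize}
\item Graphs with one leg vanish.
\item Graphs with two legs reduce to powers of the adjoint Casimir. They give $C$ and $C'$ for $e=0$, and $C_a^lT^a$ or $C_b^lT^b$ for $e=1$.
\item Graphs with three legs and $l\le2$ are multiples of a structure constant. They vanish on symmetrization if $n\ge2$, and are antisymmetric in $a,b$ if $e=2$.
\item With four legs and $e=1$ the graph is a tree in which two symmetrized legs meet at a vertex, so it vanishes. For $e=2$ the only surviving tree is $P$. A one-loop graph containing a bubble or a triangle is a multiple of $C_aP$. The box gives $R$ if $a$ and $b$ are opposite, and $R+\frac12C_aP$ if they are adjacent, as one finds by commuting two generators in the trace.
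\item With five legs one has $e=2$ and $l=0$. The only surviving tree is the symmetrized product $(F^cF^dF^e)_{ab}$, which is antisymmetric in $a,b$.
\end{itemize}
The products of these clusters are the structures in Eq.~(\ref{eq:general}). The coefficients are symmetric under $C_a\leftrightarrow C_b$ because a CP transformation, followed by the relabeling $1\leftrightarrow2$, $3\leftrightarrow4$, preserves the helicities and all $s_{ij}$ but exchanges the bosons.

The same form holds after the poles are subtracted. Through two loops, the subtractions are built from dipoles $\bm T_i\cdot\bm T_j$ and Casimirs with universal coefficients \cite{BN,Kilgore}. They act on a group factor by adding a line or inserting a bubble, and so produce graphs of the type we have just reduced. This proves the claim. If one or both bosons are external photons, Eq.~(\ref{eq:general}) reduces to the first two lines of Eq.~(\ref{eq:input}), which identifies $f_{1,2}$ and $h_{1,2,4,5}$.

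\begin{table}[t]
\begin{tabular}{|c||c|c|c|}\hline
 & $a,b$ in different groups & $SU(N)$, fundamental & $SU(N)$, adjoint, ordering $(1,3,2,4)$\\ \hline
$S$ & $T^aT^b$ & $S$ & 1\\ \hline
$P$ & 0 & $NS/2+\delta^{ab}/4$ & 0\\ \hline
$R$ & 0 & $N\delta^{ab}/4$ & 1\\ \hline
\end{tabular}
\caption{The group structures of Eq.~(\ref{eq:general}), with the couplings stripped off. The last column gives the coefficient of the indicated single trace, normalized to that in $S$.}
\label{tab:color}
\end{table}

Next we determine $h_3$. The values of the three structures which we need are collected in Tab.~\ref{tab:color}. They follow from the Fierz identity and the $SU(N)$ relations
\begin{align}
(F^cF^d)_{ab}&=2\,\tr\big(t^a[t^c,[t^d,t^b]]\big)\,,\label{eq:FF}\\
\mathrm{Tr}(F^aF^cF^bF^d)&=N\,\tr\big(t^at^ct^bt^d+t^dt^bt^ct^a\big)
+\tfrac12\big(\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc}\big)\,,\label{eq:F4}
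\end{align}
where $t^a$ are the fundamental generators. For a fundamental fermion, Eq.~(\ref{eq:FF}) gives the entry for $P$. The two terms of Eq.~(\ref{eq:F4}) contribute $-S+\delta^{ab}/(4N)$ and $S+C_F\delta^{ab}/2$ to $R$, which add up to $N\delta^{ab}/4$. For an adjoint fermion with indices $i,j$, the structure $P$ is a sum of boxes in which $a$ and $b$ are adjacent. By Eq.~(\ref{eq:F4}) it contains no trace in which fermions and bosons alternate. In $R$, the first term of Eq.~(\ref{eq:F4}) now yields only products of Kronecker symbols, and
\begin{equation}
R_{ij}=S_{ij}+\frac N4\left(2\delta^{ab}\delta^{ij}-\delta^{ai}\delta^{bj}-\delta^{aj}\delta^{bi}\right).
\end{equation}

Inserting the fundamental values into Eq.~(\ref{eq:general}), we obtain
\begin{align}
G_1+G_2&=G_{\gamma\gamma}+2C_FNh_2+N^2(h_3+2h_4)+\frac N2(C_Fh_6+Nh_7)\,,\nonumber\\
G_\delta&=\frac14(C_Fh_6+Nh_7)+\frac N4h_R\,,
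\end{align}
and therefore
\begin{equation}\label{eq:fund}
G_1+G_2-2NG_\delta-2G_{g\gamma}+G_{\gamma\gamma}=N^2\left(h_3-\tfrac12h_R\right).
\end{equation}
The color decomposition of QCD cannot separate the two terms on the right, because $N^2S-2NP+2R$ vanishes in the fundamental representation for every $N$.

The gluino amplitude does separate them. There all Casimirs equal $N$, and the coefficients of the color traces are polynomials in $N$. Antisymmetric structures do not contribute to the ordering $(1,3,2,4)$, since reflection symmetry gives this trace and $(1,4,2,3)$ the same coefficient. By Tab.~\ref{tab:color}, the only two-loop term in Eq.~(\ref{eq:general}) which contributes at order $N^0$ is then $R\,h_R$. We must add the diagrams with a closed gluino loop. If the loop lies within a two- or three-point subgraph, the color factor is proportional to $N$. What remains are the boxes which carry both external gluons and are joined to the open line by two gluons. Each of them has the color factor $R$, up to terms proportional to $N$. They thus appear with equal weights, as in light-by-light scattering, and with a factor $1/2$ for a Majorana loop. Hence
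\begin{equation}\label{eq:adj}
g_0=h_R+\tfrac12\ell\,,
\end{equation}
and Eqs.~(\ref{eq:fund}) and (\ref{eq:adj}) prove Eq.~(\ref{eq:h3}).

The SYM amplitudes are published in the four-dimensional helicity scheme, while we use the 't~Hooft-Veltman scheme. The transition between the two is generated by the differences of their $\beta$ functions and anomalous dimensions \cite{schemes}. The one-loop cusp anomalous dimension is the same in both schemes, and in SYM theory all the others are proportional to $N$. The $N^0$ coefficient $g_0$ is therefore unaffected.

The algebra can be tested in two ways. At one loop, the left-hand side of Eq.~(\ref{eq:fund}) should vanish. It does so for the amplitudes in Eqs.~(3.15)--(3.17) of Ref.~\cite{GT}, where our helicities correspond to the combination $2B+A_{12}-A_{11}$. At two loops, take the planar double box with group factor $T^cT^d[T^a,T^c][T^b,T^d]$. For a product group it equals $\frac14C_aC_bT^aT^b$, so its weight in $h_3$ is $1/4$. It vanishes if a boson is a photon, and in the fundamental representation it equals $\frac14[T^b,T^a]$. It thus drops out of the first term of Eq.~(\ref{eq:h3}). In the adjoint representation its coefficient for the planar ordering is $(N^2+2)/4$, so its weight in $g_0/2$ is $1/4$, as required.

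We now turn to the hard diagrams of the Standard Model with a closed matter loop. Corrections to the external legs are scaleless. Diagrams in which bosons $3$ and $4$ are joined to the quark line through a single boson vanish, since two opposite helicities carry two units of angular momentum along their axis. This removes all diagrams with Yukawa couplings. In any other diagram of relative order $\alpha\alpha_s$, a quark loop is attached to the rest by one gluon and one electroweak boson. The color trace vanishes unless the external gluon is also on the loop. If the external electroweak boson is not, we have a triangle with two gluons. It vanishes for an $SU(2)$ field by the isospin trace. For the hypercharge field its vector part vanishes by Furry's theorem, and its axial part is proportional to $2Y_{q_L}-Y_{u_R}-Y_{d_R}=0$.

This leaves the box, all of whose orderings have the same group factor. The part odd in $\gamma_5$ then cancels between the two orientations, and each Weyl fermion gives half of the Dirac result $\ell$. This factor $1/2$ is compensated by the two choices for which internal boson is the gluon. Relative to the Born amplitude, the box is $a_sa_2\kappa_W\ell$ or $a_sa_1\kappa_B\ell$, where for three generations
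\begin{equation}
\kappa_W=3\,T_F\cdot\frac12=\frac34\,,\qquad
\kappa_B=3\,T_F\left(\frac2{36}+\frac49+\frac19\right)=\frac{11}{12}\,.
\end{equation}
The matter-loop poles in the renormalization of the two overall couplings cancel those in the infrared subtraction for the two bosons, and leave no finite term.

We can now set $C=a_sC_F+c$ and $\{C_a,C_b\}=\{a_sN,c_i\}$ in Eq.~(\ref{eq:general}), where $c_i=2a_2$ for the $SU(2)$ field and $c_i=0$ for the hypercharge field. With $a_i=a_2$ or $a_1$, the mixed term in the logarithm of the hard amplitude is
\begin{equation}\label{eq:hard}
\ln\mathcal C_i\big|_{\rm mix}=a_s\left[C_Fc\left(\varphi_1+\gamma_m\ln\frac{p_T^2}{\mu^2}\right)
+(Nc+C_Fc_i)\varphi_2+Nc_i\varphi_3+\kappa_ia_i\ell\right].
\end{equation}
We have restored the dependence on $\mu$ using the mixed anomalous dimensions \cite{CFKM,Kilgore}. The soft one vanishes at this order, those of the bosons are accounted for by the running of the overall couplings, and those of the quarks give $\gamma_m$.

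The remaining part of the amplitude is the low-scale factor in Eq.~(\ref{eq:fact}). The logarithm of its soft function contains only connected group factors \cite{webs}. At two loops these cannot involve both a gluon and an electroweak boson, so there is no mixed soft term.

In the collinear factors of the two bosons, the strong and electroweak interactions communicate only through a closed quark loop. At order $\alpha\alpha_s$ this loop is a two-loop self-energy of the external field, which multiplies the Born coupling. For the gluon, the Ward identity for these abelian-like graphs turns the strong coupling of the full theory into the five-flavor one \cite{Martin}. For $V$, we define the effective couplings as the gauge couplings times the residue and $\gamma$-$Z$ mixing factors from quark loops, which are known through order $\alpha\alpha_s$ \cite{DG}. The same factors appear in the couplings of $V$ to leptons. With the Born term written in this way, the boson legs do not contribute to $\delta$.

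The mixed diagrams in the collinear factor of a quark contain one gluon and one $W$ or $Z$ boson, since those with a photon are scaleless. They have no three-boson vertex, and are $\rho_X$ times the diagrams of an abelian theory with one massless boson and one of mass $M_X$. We can therefore extract them from the Sudakov form factor $\mathcal F$ of that theory, which was computed in Ref.~\cite{FKPS} and confirmed in Eq.~(24) of Ref.~\cite{KKV}:
\begin{equation}\label{eq:FFmassive}
\ln\mathcal F\big|_{\rm mix}=a_sC_F\rho_X\left[\gamma_m\ln\frac{-q^2}{M_X^2}-2+\frac{20\pi^2}{3}-84\zeta_3+\frac{7\pi^4}{45}\right].
\end{equation}
Its hard part follows from the $C_F^2$ term in the logarithm of the massless matching coefficient \cite{BNP} by the replacement $a_sC_F\to a_sC_F+\rho_X$, a procedure known as abelianization \cite{abel}:
\begin{equation}\label{eq:FFhard}
\ln\mathcal F^{\rm hard}\big|_{\rm mix}=a_sC_F\rho_X\left[\gamma_m\ln\frac{-q^2}{\mu^2}-\frac14+\frac{29\pi^2}{3}-60\zeta_3-\frac{22\pi^4}{45}\right].
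\end{equation}
The momentum transfer $q^2$ drops out of the difference, so there is no mixed collinear anomaly. Each of the two legs contributes half of the difference,
\begin{equation}\label{eq:Dq}
\ln D_q\big|_{\rm mix}=\frac{a_sC_F}{2}\sum_{X=W,Z}\rho_X\left[\gamma_m\ln\frac{\mu^2}{M_X^2}+d\right],
\end{equation}
with $d$ as in Eq.~(\ref{eq:const}). The one-loop QCD correction is common to the two terms of Eq.~(\ref{eq:fact}), so their mixed terms are simply averaged with the weights $w$ and $1-w$. Adding Eq.~(\ref{eq:Dq}) for both quarks to this average of Eq.~(\ref{eq:hard}), and taking twice the real part, gives Eqs.~(\ref{eq:dH}) and (\ref{eq:dq}).

The cross section receives one more virtual contribution. The amplitudes with equal boson helicities vanish at tree level, but their one-loop QCD and electroweak terms interfere. They are finite and rational, see Eq.~(3.16) of Ref.~\cite{GT}. Let $3$ be the gluon, and normalize the Born amplitude to have modulus $|s_{13}/s_{14}|^{1/2}$. For the helicities $(3^+,4^+)$ the two terms are then, up to a common phase,
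\begin{equation}
E_s=a_s\,\frac{C_Fs_{14}+(N-C_F)s_{13}}{|s_{13}s_{14}|^{1/2}}\,,\qquad
E_{ew}=-\frac{c\,s_{13}+(c_V-c)s_{14}}{|s_{13}s_{14}|^{1/2}}\,.
\end{equation}
The second follows from the first by exchanging the bosons, and its sign is fixed by requiring that the abelian parts agree. The helicities $(3^-,4^-)$ correspond to $s_{13}\leftrightarrow s_{14}$. Summing $2E_sE_{ew}$ over both cases and dividing by the Born sum $(s_{13}^2+s_{14}^2)/|s_{13}s_{14}|$ gives Eq.~(\ref{eq:dpp}). In Eq.~(\ref{eq:main}) we have assigned this relative correction to both Born configurations.

Real radiation near threshold is described by soft and jet functions in QCD and QED \cite{BG1}. The logarithm of the soft function again has no mixed term. In the logarithm of the Laplace-transformed quark jet function \cite{BNP,BNjet}, the coefficient of $a_s^2C_F^2$ is
\begin{equation}
-\frac{\gamma_m}{2}\ln\frac{Q_J^2}{\mu^2}+\frac98-\frac{41\pi^2}{12}-6\zeta_3+\frac{41\pi^4}{90}\,,
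\end{equation}
and the replacement $a_sC_F\to a_sC_F+\rho_\gamma$ gives the first line of Eq.~(\ref{eq:dJ}). In the gluon jet function a photon can only appear inside the quark loop. The second line is thus the $C_FT_Fn_f$ term of Ref.~\cite{BB}, with $a_sC_Fn_f\to a_e\sum_fe_f^2$. This completes the derivation.

As a check, the explicit dependence on $\mu$ must cancel in the hadronic cross section. In Eq.~(\ref{eq:dq}), each quark leg contributes $-a_sC_F\rho_\gamma\gamma_m$ to $d\delta/d\ln\mu^2$. For an outgoing quark this is canceled by $\delta_J$, and for an incoming one by the mixed $\delta(1-x)$ term of its splitting function. The gluon jet function or the gluon distribution contributes $-4a_sa_eT_F\sum_fe_f^2$, which cancels the mixed running of the overall factor $\alpha_s$.

Equation~(\ref{eq:main}) shows how the multiplicative rule has to be amended. The factor $1+\Delta\sigma^{ew}$ is the average of $K_{ew}(1+\delta)$ over channels, helicities and phase space, weighted with the QCD cross section. The collider energy and any rapidity cuts enter only through these weights, so $\delta$ does not have to be refitted when they change.

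At fixed angle, $\mu$ and $Q_J$, the correction grows linearly with $\ln p_T^2$, with slope $2a_sC_Fc\,\gamma_m$. For $\alpha_s=0.1$, $\alpha_2=0.034$ and $\alpha_1=0.010$, the slope is $9.2\times10^{-4}$ for left-handed quarks, which amounts to about $0.5\%$ at $p_T=1$~TeV. This logarithm is attached to a rather small group factor. In $W$ production the coefficients of $\mathrm{Re}\,\varphi_1$, $\mathrm{Re}\,\varphi_2$ and $\mathrm{Re}\,\varphi_3$ in Eq.~(\ref{eq:dH}) are $0.44$, $2.1$ and $2.6$ in units of $10^{-4}$. The function fixed by Eq.~(\ref{eq:h3}) therefore has the largest coefficient, although it comes with no logarithm and is invisible to scale variation. For the ratio of $Z$ to photon production at the same flavor, helicity and kinematics, $\delta_q$, $\delta_J$ and $\varphi_1$ cancel. The remainder is proportional to $w_Z-w_\gamma$. It vanishes for right-handed quarks and, for fixed couplings, depends only on the angle for left-handed ones.

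We close with the limitations of the result. We have reduced the angular functions to published ones, but have not evaluated them numerically or folded them with parton distributions, so we make no claim about the size of the full hadronic correction. We neglect powers of $M^2/p_T^2$, including $m_t^2/p_T^2$, and the numerical results of Ref.~\cite{BCCL} contain mass effects which ours do not. External bottom quarks would require additional Yukawa terms. The two-loop amplitudes can be used with any treatment of real radiation, whereas Eq.~(\ref{eq:main}) shares the threshold setup of Refs.~\cite{BG1,BG2}. It excludes additional hard jets, real $W$ and $Z$ bosons, and the fragmentation contribution to photon production. A complete $\mathcal O(\alpha\alpha_s)$ prediction away from threshold still requires the corresponding real-emission terms, but these involve only tree-level and one-loop amplitudes.

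\end{document}
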